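\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\No}{No}
\DeclareMathOperator{\id}{id}

\title{On the number of classes of equivalence relations\\
definable over $H(\kappa)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$ and
$2^\kappa=\kappa^+$. Shelah and V\"ais\"anen proved, under a form of the
singular cardinal hypothesis, that a product of Kurepa tree forcings can
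prescribe the numbers of classes of equivalence relations
$\Sigma^1_1$-definable over $H(\kappa)$, subject only to the necessary closure
conditions. We give a short, self-contained proof of their theorem. One
pigeonhole argument shows that, if there are fewer than $2^\kappa$ classes, then
each class has a member depending only on a fixed set of $\kappa^+$ coordinates
and on fewer than $\kappa$ further branches, taken from trees with few branches.
The theorem follows by counting these members. The proof applies without change
to second order definable relations.
\end{abstract}

\section{Introduction}

This paper concerns the number of classes of an equivalence relation on
${}^\kappa2$ that is $\Sigma^1_1$-definable over $H(\kappa)$, where $\kappa$ is
uncountable and $\kappa^{<\kappa}=\kappa$. Shelah and V\"ais\"anen \cite{SV99}
showed how to control these numbers by forcing. Their motivation came from model
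theory: for weakly compact $\kappa$, the same numbers count the nonisomorphic
models of size $\kappa$ that are $L_{\infty\kappa}$-equivalent to a given one
\cite{SVmodels}.

Some values are unavoidable. As noted in \cite{SV99}, the cardinal $2^\kappa$ and
all nonzero cardinals up to $\kappa^+$ occur, and the set of values is closed
under suprema of at most $\kappa$ and products of fewer than $\kappa$ members. A
Kurepa tree with $\mu$ branches contributes the value $\mu$. The theorem of
\cite{SV99} says that after adding Kurepa trees with prescribed numbers of
branches, over a ground model with suitable cardinal arithmetic, no values occur
except those generated in these ways. The journal version \cite{SV02} states the
result for second order definable relations, over a model of GCH. We prove it for
these relations under the hypotheses of \cite{SV99}. Our comparisons of proofs
refer to \cite{SV99}, since we have seen only the abstract of \cite{SV02}.

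Section~\ref{s:forcing} presents the forcing. A condition is written as a partial
function on the set of labels of branches, so that relabelling is just
composition. In Section~\ref{s:basic} we construct the required equivalence
relations and show, by a back-and-forth induction, that relabelling at most
$\kappa$ branches preserves what is forced about $H(\kappa)$. This takes the place
of the complete subforcings, automorphisms and absoluteness lemmas of \cite{SV99}.

The theorem is stated and proved in Section~\ref{s:main}. The idea is as follows.
Suppose that a relation has $\theta$ classes, $\kappa^+<\theta<2^\kappa$. Call a
tree narrow if the parameter of the relation depends on it and it has at most
$\theta$ branches. Given a name $\tau$, we make $\theta^+$ copies of it, any two
of which share, outside the support of the parameter, fewer than $\kappa$ labels,
all in narrow trees. Some condition forces two of the copies to be equivalent. We
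move the first copy back to $\tau$, and the unshared part of the second into a
fixed set of size $\kappa^+$. This leaves at most $\chi^{<\kappa}$ possibilities
for the class of $\tau$, where $\chi\le\theta$ is the supremum of $\kappa^+$ and
the numbers of branches of the narrow trees. Hence
$\chi\le\theta\le\chi^{<\kappa}$, and cardinal arithmetic does the rest.

Several ingredients come from \cite{SV99}: the forcing, the use of relabellings,
the set of $\kappa^+$ spare coordinates, and the device of indexing labels by
initial segments of functions added by another factor. There this device serves in
the last case of an analysis which first reduces to a small subforcing, then sorts
names into isomorphism classes, and then studies the agreement sets of ``neat
pairs''. The new point is to apply it to a single name, together with disjoint
copying outside the narrow trees, and to read off a representative of the class.
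None of those three steps is then needed. The strategy of finding representatives
in small submodels is familiar from work on the reals by Foreman and Magidor
\cite{FM} and by Tall and Zhang \cite{TZ}; the latter also prove a Cohen forcing
relative of our Lemma~\ref{l:transfer} by induction on formulas. Po\'or and Shelah
\cite{PS} control the branch spectrum of Kurepa trees on $\omega_1$ by showing
that each branch depends, over a small submodel, on finitely many generic
branches. No result of these papers is used below.

Section~\ref{s:remarks} comments on the hypotheses.

\section{The forcing for Kurepa trees}\label{s:forcing}

Our standing assumptions are these. The cardinal $\kappa$ is uncountable and
$\kappa^{<\kappa}=\kappa$. The cardinal $\lambda>\kappa^+$ satisfies
$\lambda^\kappa=\lambda$. The cardinals $\mu_\xi$, $\xi<\lambda$, satisfy
$\kappa<\mu_\xi\le\lambda$, and $\mu_\xi=\lambda$ for $\lambda$ many $\xi$. Put
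\[
 X_\xi=\{\xi\}\times\mu_\xi,\qquad X=\bigcup_{\xi<\lambda}X_\xi .
\]
The elements of $X$ are \emph{labels} and the sets $X_\xi$ are \emph{columns}. We
write $x\parallel y$ if $x$ and $y$ lie in the same column.

\begin{definition}
A \emph{pointed tree of height} $\alpha<\kappa$ is a pair $(t,b)$ such that
$t\subseteq{}^{\le\alpha}2$ is closed under initial segments, $|t|<\kappa$, and
$b\in t\cap{}^\alpha2$. We put $(t',b')\le(t,b)$ if $t'\cap{}^{\le\alpha}2=t$ and
$b\subseteq b'$.

A condition in $\PP$ is a function $p$ that assigns pointed trees to fewer than
$\kappa$ labels, in such a way that labels in the same column receive the same
tree $t$. We put $q\le p$ if $\dom p\subseteq\dom q$ and $q(x)\le p(x)$ for all
$x\in\dom p$.
\end{definition}

Thus $\PP$ is the product, with supports of size $<\kappa$, of the usual Kurepa
tree forcings $\PP_\xi=\{p\in\PP:\dom p\subseteq X_\xi\}$; see \cite{Jech}. It is
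the dense part of the forcing $\PP(\bar\mu)$ of \cite{SV99} in which every tree
mentioned has a top level and at least one label. (As usual, a tree without a
cofinal branch, which could never be continued, is not admitted as a condition.)
For generic $G$, let $T_\xi$ be the union of the trees that $G$ assigns to column
$\xi$, and let $b_x$ be the union of the nodes that it assigns to $x$.

\begin{fact}\label{f:cc}
$\PP$ is $\kappa$-closed and has the $\kappa^+$-c.c. Hence it preserves cardinals
and cofinalities and adds no sequences of length $<\kappa$ of ground model sets.
\end{fact}

\begin{proof}
Given a decreasing sequence of length $<\kappa$, take the union of its domains.
Give each label the union of its nodes. Give each column the union of its trees,
together with the nodes just given to its labels. This is a lower bound.

Given $\kappa^+$ conditions, we may assume that their domains form a
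$\Delta$-system, and that so do the sets of columns which they meet. There are
only $\kappa$ pointed trees and $\kappa^{<\kappa}=\kappa$. So two of the
conditions agree on their common labels and give the same trees to their common
columns. Their union extends both.
\end{proof}

\begin{lemma}\label{l:branches}
In $V[G]$ the tree $T_\xi$ has exactly $\mu_\xi$ branches of length $\kappa$.
\end{lemma}

\begin{proof}
Any condition can be extended to include a given label, to make a column as high
as we wish, and to give different nodes to two given labels of a column. So the
$b_x$, $x\in X_\xi$, are distinct $\kappa$-branches. Suppose that $p_0$ forces
$\dot b$ to be a further one, and that $\dom p_0$ meets $X_\xi$. Since $\kappa$
stays regular, we can choose $p_0\ge p_1\ge\cdots$, with heights
$\alpha_0<\alpha_1<\cdots$ in column $\xi$, such that
\[
 p_{n+1}\Vdash\dot b\res\alpha_{n+1}\ne\dot b_x\res\alpha_{n+1}
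 \quad\text{for all }x\in X_\xi\cap\dom p_n .
\]
Let $\alpha=\sup_n\alpha_n$. In the lower bound constructed above, every node on
level $\alpha$ of column $\xi$ carries a label from some $\dom p_n$. So this bound
forces that $\dot b\res\alpha$ is not in $\dot T_\xi$, a contradiction.
\end{proof}

\begin{definition}
A \emph{small name} is a set $\sigma$ of at most $\kappa$ pairs $(\check a,p)$
with $a\in H(\kappa)$ and $p\in\PP$. Its \emph{support} $\supp\sigma$ is the union
of the domains of these conditions $p$.
\end{definition}

By Fact~\ref{f:cc}, $H(\kappa)$ is the same in $V$ and $V[G]$. It has size
$\kappa$, so by the chain condition each of its subsets in $V[G]$ has a small
name. For subsets of $\kappa$ we use small names in which every $a$ is an ordinal.
At most $|Y|^\kappa$ small names have support contained in a given infinite set
$Y\subseteq X$. Taking $Y=X$ and using Lemma~\ref{l:branches}, we get
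$2^\kappa=\lambda$ in $V[G]$.

\begin{definition}
An \emph{embedding} is an injection $\pi$ from a subset of $X$ of size
$\le\kappa$ into $X$ such that $x\parallel y\iff\pi x\parallel\pi y$. If $\dom\pi$
includes $\dom p$, respectively $\supp\sigma$, we put
\[
 \pi p=p\circ\pi^{-1},\qquad
 \pi\sigma=\{(\check a,\pi p):(\check a,p)\in\sigma\}.
\]
\end{definition}

An embedding may send labels to a column of a different size. It preserves the
order of conditions, and its inverse is an embedding.

\begin{fact}\label{f:extend}
Every embedding extends to one whose domain and range include any given set of at
most $\kappa$ labels.
\end{fact}

\begin{proof}
Add labels to the domain one at a time. If the domain already meets the column of
the new label, send it to an unused label of the corresponding column. Otherwise
send it into an unused column. There is room, since there are more than $\kappa$
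columns and each has more than $\kappa$ labels. Then do the same for the inverse.
\end{proof}

\section{Two facts on definable equivalence relations}\label{s:basic}

We identify functions from $\kappa$ into $2$ with subsets of $\kappa$.

\begin{definition}
An equivalence relation $E$ on $\mathcal P(\kappa)$ is \emph{second order
definable} if, for some second order formula $\varphi$ and some
$R\subseteq H(\kappa)$,
\[
 f\mathrel Eg\iff (H(\kappa),\in)\models\varphi(R,f,g).
\]
Second order variables range over subsets of $H(\kappa)$. The relation is
$\Sigma^1_1$ if $\varphi$ has the form $(\exists h\subseteq\kappa)\,\psi$ with
$\psi$ first order. The number of classes of $E$ is denoted by $\No(E)$.
\end{definition}

The examples in the first lemma are essentially those of \cite{SV99}.

\begin{lemma}\label{l:examples}
Suppose that the nonzero cardinal $\theta$ is at most $\kappa^+$, or is the number
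of $\kappa$-branches of a tree of size and height $\kappa$. Then $\theta=\No(E)$
for some $\Sigma^1_1$ equivalence relation $E$.
\end{lemma}

\begin{proof}
If $\theta\le\kappa$, use $\theta$ as the parameter and classify $f$ by
$\min(f\cap\theta)$, where $\min\emptyset=0$.

If $\theta=\kappa^+$, read subsets of $\kappa$ as binary relations on $\kappa$
through G\"odel's pairing function. Let $f\mathrel Eg$ if $f$ and $g$ are
isomorphic or neither well-orders $\kappa$. Being a well-order is first order over
$H(\kappa)$, since ${}^\omega\kappa\subseteq H(\kappa)$.

If $\theta>\kappa^+$, assume that the tree has universe $\kappa$ and use its order
as the parameter. Let $f\mathrel Eg$ if $f=g$ or neither is a $\kappa$-branch. This
is first order, and there are $\theta+1=\theta$ classes.
\end{proof}

In forcing statements, second order formulas are interpreted in $(H(\kappa),\in)$.
They may contain parameters from $H(\kappa)$, which we do not display.

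\begin{lemma}\label{l:transfer}
Let $\varphi$ be a second order formula, $p$ a condition, $\bar\sigma$ a finite
sequence of small names, and $\pi$ an embedding whose domain includes $\dom p$ and
the supports of these names. Then
\[
 p\Vdash\varphi(\bar\sigma)\iff\pi p\Vdash\varphi(\pi\bar\sigma).
\]
\end{lemma}

\begin{proof}
We use induction on $\varphi$, for all $p$, $\bar\sigma$ and $\pi$ at once. By
symmetry it suffices to argue from left to right. Whenever we apply $\pi$ or
$\pi^{-1}$ to a new condition or small name, we first extend $\pi$ by
Fact~\ref{f:extend}.

Atomic formulas without second order variables do not depend on the condition.
Suppose that $p\Vdash a\in\sigma$, and let $q\le\pi p$. Then $\pi^{-1}q\le p$, so
some $r\le\pi^{-1}q$ lies below an $r'$ with $(\check a,r')\in\sigma$. Now
$\pi r\le q$ and $\pi r\Vdash a\in\pi\sigma$. By density,
$\pi p\Vdash a\in\pi\sigma$.

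Suppose that $p\Vdash\neg\psi(\bar\sigma)$. If some $q\le\pi p$ forced
$\psi(\pi\bar\sigma)$, then by induction $\pi^{-1}q\le p$ would force
$\psi(\bar\sigma)$. So $\pi p\Vdash\neg\psi(\pi\bar\sigma)$.

Conjunctions are immediate. So are first order universal quantifiers, because
$H(\kappa)$ does not change. Finally, suppose that
$p\Vdash\forall Y\,\psi(Y,\bar\sigma)$. For any small name $\rho$ we have
$p\Vdash\psi(\pi^{-1}\rho,\bar\sigma)$, and by induction
$\pi p\Vdash\psi(\rho,\pi\bar\sigma)$. As every subset of $H(\kappa)$ in the
extension has a small name, $\pi p\Vdash\forall Y\,\psi(Y,\pi\bar\sigma)$.
\end{proof}

\section{Numbers of classes in the extension}\label{s:main}

\begin{definition}\label{d:omega}
Let $\Omega$ be the least set of cardinals that contains all nonzero cardinals
$\le\kappa^+$ and all $\mu_\xi$, and is closed under suprema of nonempty families
of at most $\kappa$ members and under products of fewer than $\kappa$ members.
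\end{definition}

We compute $\Omega$ in $V$. The same set results in $V[G]$, even if products of
length $\kappa$ are allowed there; see Section~\ref{s:remarks}.

\begin{theorem}[Shelah and V\"ais\"anen]\label{t:main}
In addition to the standing assumptions, suppose that
\begin{itemize}
\item $2^\kappa=\kappa^+$;
\item $\chi^\gamma\le\chi^+$ whenever $\kappa^+<\chi\in\Omega$ and $\gamma<\kappa$.
\end{itemize}
Let $G$ be $\PP$-generic over $V$. Then $V[G]$ has the same cardinals,
cofinalities and ${<}\kappa$-sequences of ground model sets as $V$. In $V[G]$ we
have $2^\kappa=\lambda$, and the following are equivalent for every cardinal
$\theta$:
\begin{enumerate}
\item $\theta\in\Omega$;
\item $\theta=\No(E)$ for some $\Sigma^1_1$ equivalence relation $E$;
\item $\theta=\No(E)$ for some second order definable equivalence relation $E$.
\end{enumerate}
\end{theorem}

The preservation statements and $2^\kappa=\lambda$ were shown in
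Section~\ref{s:forcing}, and (b) trivially implies (c). We prove that (a) implies
(b) in Subsection~\ref{ss:realize}, and that (c) implies (a) in the three
subsections after it.

\subsection{Realizing the members of $\Omega$}\label{ss:realize}

By Lemma~\ref{l:examples} it suffices to show that each $\theta\in\Omega$ above
$\kappa^+$ is, in $V[G]$, the number of $\kappa$-branches of a tree of size and
height $\kappa$. We follow the generation of $\Omega$. For $\theta=\mu_\xi$ use
Lemma~\ref{l:branches}. If $\theta$ arises as a supremum or a product, the terms
$\le\kappa^+$ can be omitted, since $(\kappa^+)^{<\kappa}=\kappa^+$. Take trees for
the remaining terms and form their disjoint union or their level-by-level product,
respectively. The new tree has size $\kappa$, because $\kappa^{<\kappa}=\kappa$. It
has $\theta$ branches of length $\kappa$, because products of fewer than $\kappa$
cardinals have the same value in $V$ and $V[G]$.

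\subsection{Many copies with small overlaps}\label{ss:copies}

This subsection uses only the standing assumptions; it will be applied in a model
where $2^\kappa$ is large. Fix a set $A\subseteq X$ of size $\le\kappa$ and a
cardinal $\theta$ with $\kappa\le\theta<\lambda$. A column is \emph{narrow} if it
meets $A$ and has size at most $\theta$. Let $N$ be the union of the narrow
columns.

\begin{definition}
Let $A\subseteq D\subseteq X$ and $|D|\le\kappa$. A \emph{copy} of $D$ is an
embedding with domain $D$ that is the identity on $A$. Two copies $e,e'$
\emph{overlap in} $s\subseteq D\setminus A$ if, for all $x,y\in D$,
\begin{align*}
 ex=e'y&\iff x=y\in A\cup s,\\
 ex\parallel e'y&\iff x\text{ and }y\text{ lie in one column, and it meets }A.
\end{align*}
\end{definition}

The right-hand sides do not mention $e$ or $e'$. This gives at once:

\begin{fact}\label{f:pairs}
If the pairs of copies $e,e'$ and $g,g'$ both overlap in $s$, then
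$ex\mapsto gx$, $e'x\mapsto g'x$ $(x\in D)$ is a well-defined embedding.
\end{fact}

\begin{lemma}\label{l:copies}
If $2^\kappa>\theta$, then $D$ has a family of $\theta^+$ copies, any two of which
overlap in a subset of $N$ of size $<\kappa$.
\end{lemma}

\begin{proof}
Fix $U\subseteq{}^\kappa2$ of size $\theta^+$ and an injection
$i:D\setminus A\to\kappa$. We define copies $e_u$, $u\in U$, on $D\setminus A$,
one column $C$ at a time. Below, $x$ ranges over $C\cap(D\setminus A)$.
\begin{itemize}
\item If $C$ is narrow, choose distinct labels in $C\setminus A$ for the pairs
$(x,\eta)$ with $\eta\in{}^{i(x)}2$. There are at most $\kappa$ such pairs. Let
$e_ux$ be the label chosen for $(x,u\res i(x))$.
\item If $C$ meets $A$ but is not narrow, then $|C|\ge\theta^+$. Choose the labels
$e_ux\in C\setminus A$ to be distinct for distinct pairs $(x,u)$.
\item If $C$ meets $D$ but not $A$, let $e_u$ map $C\cap D$ injectively into a
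column that misses $A$ and is reserved for the pair $(C,u)$. There are
$\lambda\ge\theta^+$ columns available.
\end{itemize}
For $u\ne v$ the copies $e_u$ and $e_v$ overlap in
\[
 s=\{x\in N\cap(D\setminus A):u\res i(x)=v\res i(x)\}.
\]
If $u(\alpha)\ne v(\alpha)$, then $i$ maps $s$ into $\alpha+1$. So $|s|<\kappa$.
\end{proof}

\subsection{A representative for each class}

Let $E$ be second order definable in $V[G]$ and let $\theta=\No(E)$. Then
$1\le\theta\le\lambda$. As $\Omega$ contains $\lambda$ and the nonzero cardinals
up to $\kappa^+$, we may assume that $\kappa^+<\theta<\lambda$.

Fix a formula $\varphi$ defining $E$ and a small name $\dot R$ for its parameter.
Write $\sigma\mathrel{\dot E}\tau$ for $\varphi(\dot R,\sigma,\tau)$. Choose
$p_0\in G$ forcing that $\dot E$ is an equivalence relation on
$\mathcal P(\kappa)$ with $\theta$ classes. Put
\[
 A=\dom p_0\cup\supp\dot R,
\]
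and define $N$ from $A$ and $\theta$ as in Subsection~\ref{ss:copies}. In $V$, fix
a set $Z$ with $A\subseteq Z\subseteq X$ that meets exactly $\kappa^+$ columns,
each in exactly $\kappa^+$ labels. Call a small name \emph{short} if it belongs to
$V$ and its support is contained in $Z\cup s$ for some $s\in[N]^{<\kappa}$.

\begin{lemma}\label{l:short}
Every class of $E$ has a member with a short name.
\end{lemma}

\begin{proof}
Let $\tau\in V$ be a small name for a subset of $\kappa$. Choose a column
$X_\zeta$ of size $\lambda$ that misses $Z\cup\supp\tau$. Write
$\PP\cong\PP_\zeta\times\PP'$, where $\PP'$ uses the labels in
$X\setminus X_\zeta$, and let $V'=V[G\cap\PP_\zeta]$. Then $V'$ contains the
$\lambda$ branches $b_x$, $x\in X_\zeta$, so $2^\kappa=\lambda>\theta$ in $V'$. It
has the same cardinals and ${<}\kappa$-sequences as $V$. Hence the standing
assumptions hold in $V'$ for $X\setminus X_\zeta$, and the forcing defined there
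from these labels is $\PP'$.

For the rest of the proof we work in $V'$, with the labels $X\setminus X_\zeta$
and the forcing $\PP'$. By the product lemma, $G\cap\PP'$ is generic over $V'$
with extension $V[G]$, and $p_0$ still forces that $\dot E$ is an equivalence
relation with $\theta$ classes. So it suffices to find, below any given
$p\le p_0$, a condition forcing $\tau$ to be equivalent to a short name.

Let $D=A\cup\dom p\cup\supp\tau$; this set is in $V$. In $V$ choose a copy
$g:D\to Z$ such that $\id_D$ and $g$ overlap in $\emptyset$. To do so, send
$D\setminus A$ into $Z\setminus D$, keeping the columns that meet $A$ and moving
the others to distinct columns that miss $D$. For $s\subseteq N\cap(D\setminus A)$
of size $<\kappa$, let $g_s$ agree with the identity on $s$ and with $g$
elsewhere. The columns of the labels in $s$ meet $A$, so $g_s$ is a copy, and
$\id_D$ and $g_s$ overlap in $s$. Since $s\in V$, the name $g_s\tau$ is short.

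Now take copies $e_u$, $u\in U$, as in Lemma~\ref{l:copies}. They fix $A$
pointwise, so $e_up\le e_up_0=p_0$. Let $p_0$ force that
$\dot c:\mathcal P(\kappa)\to\theta$ is a function whose fibres are the classes of
$\dot E$. For each $u$ choose $q_u\le e_up$ deciding $\dot c(e_u\tau)$. Then
$\theta^+$ of the $q_u$ decide the same value. By the chain condition two of
these, $q_u$ and $q_v$ with $u\ne v$, have a common extension $q$. Thus
\[
 q\le e_up\qquad\text{and}\qquad q\Vdash e_u\tau\mathrel{\dot E}e_v\tau .
\]
Let $e_u$ and $e_v$ overlap in $s\in[N]^{<\kappa}$. By Facts~\ref{f:pairs}
and~\ref{f:extend} there is an embedding $\pi$, defined also on $\dom q$, with
$\pi\circ e_u=\id_D$ and $\pi\circ e_v=g_s$. It fixes $A$ pointwise, so
$\pi\dot R=\dot R$. Lemma~\ref{l:transfer} now gives
\[
 \pi q\le p\qquad\text{and}\qquad\pi q\Vdash\tau\mathrel{\dot E}g_s\tau.\qedhere
\]
\end{proof}

\subsection{Counting the classes}

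We return to $V$. Let $\chi=|N|+\kappa^+$. This is the supremum of $\kappa^+$ and
the sizes of the narrow columns. There are at most $\kappa$ of those columns, each
of size at most $\theta$. So $\chi\in\Omega$ and $\chi\le\theta$.

For each $s\in[N]^{<\kappa}$, at most $(\kappa^+)^\kappa=\kappa^+$ small names have
support contained in $Z\cup s$; here we use $2^\kappa=\kappa^+$. Thus there are at
most $\chi^{<\kappa}$ short names, and Lemma~\ref{l:short} yields
\begin{equation}\label{e:bound}
 \chi\le\theta\le\chi^{<\kappa}.
\end{equation}
If $\theta=\chi$, then $\theta\in\Omega$. Otherwise $\chi^{<\kappa}>\chi$, so
$\chi>\kappa^+$ and $\chi^\gamma>\chi$ for some $\gamma<\kappa$. By the second
hypothesis of the theorem, $\chi^\gamma=\chi^{<\kappa}=\chi^+$. Then
\eqref{e:bound} gives $\theta=\chi^\gamma\in\Omega$. This proves
Theorem~\ref{t:main}.\qed

\section{Remarks}\label{s:remarks}

The hypothesis $\chi^\gamma\le\chi^+$ enters only in the last paragraph of the
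proof. Without it, every second order definable equivalence relation in $V[G]$
still has between $\chi$ and $\chi^{<\kappa}$ classes for some $\chi\in\Omega$. We
also did not need the assumption of \cite{SV99} that every value $\mu_\xi$ is
repeated $\lambda$ times, because embeddings ignore the sizes of columns.

The abstract and introduction of \cite{SV99} close $\Omega$ under products of
fewer than $\kappa$ cardinals, whereas the formal definition there allows $\kappa$
factors. In $V[G]$, where the equivalence is asserted, both versions give the set
$\Omega$ of Definition~\ref{d:omega}. To see this, it suffices to check that
$\Omega$ remains closed in $V[G]$. A family of at most $\kappa$ of its members,
with supremum $\nu$, is covered by a ground model subset of $\Omega\cap(\nu+1)$ of
size at most $\kappa$, so $\nu\in\Omega$. Products of fewer than $\kappa$ factors
are unchanged. A product of $\kappa$ members of $\Omega$ either has fewer than
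$\kappa$ factors different from $1$, or lies between $2^\kappa$ and
$\lambda^\kappa$ and so equals $\lambda$.

Products of length $\kappa$ must not be evaluated in $V$, however. Assume GCH, let
$\nu=\kappa^{+\kappa}$ and $\lambda=\nu^{++}$, and let the $\mu_\xi$ range over
$\lambda$ and the cardinals strictly between $\kappa$ and $\nu$. Since
$\nu^{<\kappa}=\nu$, the set $\Omega$ consists of $\lambda$ and the nonzero
cardinals up to $\nu$. By Theorem~\ref{t:main}, no $\Sigma^1_1$ equivalence
relation in $V[G]$ has $\nu^+$ classes, although $\nu^+=\nu^\kappa$ in $V$.

\end{document}
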